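# Between Brooks' theorem and square colouring: packing colourings in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected graph of maximum degree $\Delta\ge3$, except the Petersen graph, can be partitioned into $\Delta-1$ independent sets and two 2-packings. This was known for $\Delta=3$; the previous general bound used $\Delta$ 2-packings. More generally, we show that with $\Delta-j$ independent sets the number of 2-packings needed in the worst case is $\Theta(j^2)$, uniformly in $\Delta$. Both results hold for list colouring. For large $\Delta$ we also determine all sequences $S$ of length $\Delta+1$ for which every graph of maximum degree $\Delta$ has a packing $S$-colouring.

## 1. Introduction

Graphs are finite and simple. An *$i$-packing* is a set of vertices with pairwise distance greater than $i$. For a non-decreasing sequence $S=(s_1,\dots,s_k)$, an *$S$-colouring* is a partition of the vertices into sets $V_1,\dots,V_k$, where $V_i$ is an $s_i$-packing. Exponents denote repetition. Thus a $(1^a)$-colouring is a proper colouring of $G$, and a $(2^b)$-colouring is a proper colouring of its square $G^2$.

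Proper colouring needs at most $\Delta+1$ classes, while square colouring may need about $\Delta^2$. The basic question about $(1^a,2^b)$-colourings is what happens between these extremes.

**Previous results.** Gastineau and Togni [6] proved that subcubic graphs are $(1,1,2,2,2)$-colourable. Liu, Zhang and Zhang [9] improved this to $(1,1,2,2,3)$. Hou, Liu and Wang [7] then proved that every connected subcubic graph except the Petersen graph is $(1,1,2,2)$-colourable. They conjectured, following a question in [6], that $(1,1,2,3)$ suffices. This is known for claw-free subcubic graphs [10].

For general $\Delta$, Mortada and Togni [11] proved $(1^{\Delta-1},2^\Delta)$-colourability. Planar and sparse graphs are treated in [5, 8]. To my knowledge, no bound on the number of 2-packings independent of $\Delta$ was known, even with $\Delta-1$ independent sets.

**New results.** Given lists $L$, call $R\subseteq V(G)$ a *deletion set* if $G-R$ is $L$-colourable.

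**Theorem 1.** *Let $\Delta\ge3$, let $G$ be connected with maximum degree at most $\Delta$, and let all lists have size $\Delta-1$. Unless $\Delta=3$ and $G$ is the Petersen graph, there is a minimum deletion set $R$ such that $G^2[R]$ is a forest. In particular, $G$ is $(1^{\Delta-1},2,2)$-colourable.*

One 2-packing is insufficient for infinitely many connected graphs of each degree (Section 5). The proof does not use the theorem of [7], and the list version is new even for $\Delta=3$.

Let $b(\Delta,j)$ be the least $b$ such that every graph of maximum degree at most $\Delta$ is $(1^{\Delta-j},2^b)$-colourable. The next theorem determines this function up to an absolute constant over its whole range.

**Theorem 2.** *For all $1\le j\le\Delta$,*
$$\left\lfloor (j+2)^2/4\right\rfloor\ \le\ b(\Delta,j)\ \le\ 36j^2 .$$
*Moreover, if $G$ has maximum degree at most $\Delta$ and all lists have size $\Delta-j$, then some minimum deletion set $R$ satisfies $\chi(G^2[R])\le36j^2$.*

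Let $\mathrm{BK}(\Delta)$ be the statement that every $K_\Delta$-free graph of maximum degree $\Delta$ is $(\Delta-1)$-colourable. Borodin and Kostochka [2] conjectured it for $\Delta\ge9$. Reed [12] proved it for $\Delta\ge10^{14}$, and a recent preprint of Chen [4] gives it for $\Delta\ge750$.

**Theorem 3.** *Suppose $\Delta\ge9$ and $\mathrm{BK}(\Delta)$ holds. Let $S$ have length $\Delta+1$. Then every graph of maximum degree at most $\Delta$ is $S$-colourable if and only if $S$ is $(1^{\Delta-1},2,2)$, $(1^{\Delta-1},2,3)$, or $(1^\Delta,s)$ for some $s$.*

No shorter sequence works, because of $K_{\Delta+1}$. Theorem 3 proves the analogue of the $(1,1,2,3)$ conjecture in all large degrees. I do not settle that conjecture for $\Delta=3$. Theorems 1 and 2 do not depend on $\mathrm{BK}(\Delta)$.

**Methods.** Moving uncoloured vertices in an extremal colouring is a classical approach to Brooks-type theorems; see [3]. The extremal choice in Section 3 comes from [9]. Rotating cycles and walking from one cycle to the next appear, for cubic graphs, in [7]. The main new idea is to give the uncoloured vertices sets of positions that can be chosen independently. We then choose all positions at once, using Hall's theorem for Theorem 1 and Beck–Fiala rounding [1] for Theorem 2.

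## 2. Holes and shifts

Fix $G$ with maximum degree at most $\Delta$ and lists $L$ of size $\Delta-j$. In Sections 2–4, a *colouring* is a proper $L$-colouring of a subset of $V(G)$. The uncoloured vertices are *holes*. A colouring is *minimum* if it has as few holes as possible.

A neighbour $w$ of a hole $v$ is a *partner* of $v$ if its colour lies in $L(v)$ and appears on no other neighbour of $v$. To *shift* $v$ to $w$ is to give this colour to $v$ and uncolour $w$. A shift preserves the number of holes.

**Lemma 4.** *In a minimum colouring, each hole has at most $j$ holes as neighbours, at least $\Delta-2j$ partners, and at most $2j$ neighbours that are not partners.*

*Proof.* Each of the $k=\Delta-j$ colours of $L(v)$ appears next to a hole $v$. This gives the first claim. If $v$ has $p$ partners, then $p+2(k-p)\le d(v)\le\Delta$, which gives the other two. ∎

## 3. Proof of Theorem 1

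Here $j=1$. By Lemma 4, the holes induce isolated vertices, called *singles*, and isolated edges, called *pairs*. Since a hole sees every colour in its list, we have:

- **(H1)** A paired hole has exactly $\Delta-1$ coloured neighbours, all of them partners.
- **(H2)** A single has at least $\Delta-2$ partners and at most two other neighbours. If it has two, they have the same colour, and this colour lies in its list.

A minimum colouring is *optimal* if it has as many pairs as possible. A *hub* is a coloured vertex adjacent to at least two holes. A *claw* is a set of three holes with a common neighbour, its *centre*.

### 3.1 Claws and rings

**Lemma 5.** *The following hold in an optimal colouring.*

*(a) No partner of a single is a hub. Shifting a single gives an optimal colouring with the same pairs.*

*(b) The holes of a claw are singles, and they are adjacent to no hub other than the centre.*

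*(c) No path in which every edge meets a hole joins two different pairs.*

*Proof.* (a) Shifting a single to a hub would create a pair and destroy none.

(b) The centre $u$ has at most $\Delta-3$ coloured neighbours, so we can change its colour. If $u$ had been a partner of a hole, that hole could now be coloured. So the three holes are singles, by (H1). If one of them is adjacent to another hub $u'$, then $u$ and $u'$ had the same colour, by (a) and (H2). After the change $u'$ is a partner, contradicting (a).

(c) Take a shortest such path over all optimal colourings. It has the form $x\,u_1v_1u_2\cdots u_m\,x'$, where $x,x'$ are paired, the $v_i$ are singles, and the $u_i$ are coloured. Shift $x$ to $u_1$. If $m=1$, then $x'$ has two holes as neighbours, contradicting Lemma 4. Otherwise the pair containing $x$ is replaced by $u_1v_1$, and we have an optimal colouring with a shorter path. ∎

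A *ring* is a cycle of one of the forms
$$v_1u_1v_2u_2\cdots v_mu_m\quad(m\ge3),\qquad\qquad x\,u_0v_1u_1\cdots v_mu_m\,y\quad(m\ge1),$$
where the $v_i$ are singles, the $u_i$ are coloured, and $xy$ is a pair. A *pentagon* is a ring of length five; it has one single and one pair. A *hexagon* is a ring of length six; it has three singles.

**Lemma 6.** *If an optimal colouring with hole set $R$ has no claw and no ring, then $G^2[R]$ is a forest.*

*Proof.* As there is no claw, a cycle of $G^2[R]$ gives a cycle of $G$ with at least three holes in which every edge meets a hole. If all these holes are singles, it is a ring.

Otherwise, by Lemma 5(c), it meets exactly one pair $xy$, and so it contains a single. Follow the cycle from this single in both directions until it first reaches $\{x,y\}$. All coloured vertices encountered have the same colour, by Lemma 5(a) and (H2). By (H1), the two directions end at different vertices. Adding the edge $xy$ gives a ring. ∎

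Our goal is therefore an optimal colouring with no claw and no ring.

Let $C$ be a ring in an optimal colouring. By (H1), (H2) and Lemma 5(a), its coloured vertices share a colour $c$. This colour lies in the list of every vertex of $C$ and appears on no neighbour of $C$ outside $C$. Also, $C$ is induced.

We may therefore give colour $c$ to any maximum independent set of $C$ and leave the rest of $C$ uncoloured. Call this a *rotation*. It preserves the numbers of holes and pairs on $C$, so the result is optimal. Every vertex of $C$ is a single in some rotation.

**Lemma 7.** *Let $C$ be a ring in an optimal colouring.*

- **(R0)** *$C$ contains both non-partners of each of its singles, and hence all hubs adjacent to them. Each such hub is adjacent to exactly two holes.*
- **(R1)** *Every hole outside $C$ has distance at least three from $C$.*
- **(R2)** *No vertex outside $C$ is adjacent to two vertices at distance two along $C$.*

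*Proof.* (R0) follows from Lemma 5(a),(b). For the rest, take $z\in C$ and rotate so that $z$ is a single. Its neighbours outside $C$ are partners, so they are neither holes nor hubs. This gives (R1). It also gives (R2), because the vertices at distance two from $z$ along $C$ are now holes. ∎

### 3.2 Moving the singles independently

Fix an optimal colouring $\varphi_0$ and call its singles *tokens*. For a token $t$, a *$t$-walk* is a sequence of colourings starting at $\varphi_0$. Each has a distinguished *active* single, initially $t$. A step either shifts the active single or rotates a pentagon through it; the resulting single becomes active. The colourings that occur are the *$t$-states*, and they are all optimal.

Let $Y_t$ be the set of active vertices of $t$-states. Let $Z_t\subseteq Y_t$ be the union of all pentagons through the active vertex in $t$-states. Every $t$-state agrees with $\varphi_0$ outside $Y_t$. Only rotations change pairs, so each pair of a $t$-state either lies in $Z_t$ or is a pair of $\varphi_0$ disjoint from $Y_t$.

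Given one state for each token, their *combination* agrees with the $t$-state on $Y_t$, for each $t$, and with $\varphi_0$ elsewhere.

**Lemma 8.** *For distinct tokens $s,t$, we have $\operatorname{dist}(Y_s,Y_t)\ge2$ and $\operatorname{dist}(Z_s,Y_t)\ge3$. Every combination is an optimal colouring whose singles are the active vertices.*

*Proof.* The *trace* of a walk consists of its active vertices and the vertices of the pentagons it rotates. Each vertex of the trace is the last active vertex of a walk that is no longer.

If walks have traces at pairwise distance at least two, their final colourings can be combined. Indeed, every edge meets at most one trace, so the result is proper and has the same numbers of holes and pairs. Each active vertex sees the same colours as in its own state.

Suppose an $s$-walk and a $t$-walk end at active vertices $v,w$ with $\operatorname{dist}(v,w)\le1$. Choose them with minimum total length. We may assume that the $s$-walk has a step. Delete its last step, and let $v'$ be the active vertex before that step. By minimality the two traces now have distance at least two. Let $\psi$ be the combined colouring.

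If the deleted step is a shift, then $v$ is a partner of $v'$ in $\psi$. It is then neither a hole nor a hub, a contradiction.

So the deleted step rotates a pentagon $C$ containing $v$ and $v'$. The vertex $v'$ and its neighbours lie outside the trace of the $t$-walk. The pair of $C$ could meet that trace only if it were a pair of $\varphi_0$ on a pentagon rotated by the $t$-walk. In that case, stop the $t$-walk just before this rotation and combine it with the shortened $s$-walk. The hole $v'$ then violates (R1). Hence $C$ is still a pentagon in $\psi$, and now $w$ violates (R1).

This proves $\operatorname{dist}(Y_s,Y_t)\ge2$, and with it the statement about combinations. Applying (R1) to combinations gives $\operatorname{dist}(Z_s,Y_t)\ge3$. ∎

A pair of $\varphi_0$ disjoint from all the $Y_t$ is *fixed*. Every pair of a combination is fixed or lies in some $Z_t$.

A $t$-state is *good* if its active vertex lies on no pentagon. It is *sheltered* if it is good and its active vertex has distance two from one of its pairs contained in $Z_t$.

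**Lemma 9.** *A combination of good states has no pentagon. Any pair on one of its rings is fixed. The active vertex of a sheltered state lies in no claw or ring of the combination.*

*Proof.* By Lemma 8, a pentagon through the active vertex of $t$ avoids $Y_s$ for all $s\ne t$. It would therefore be a pentagon of the $t$-state, which is good. So a ring with a pair has two different singles at distance two from that pair. By Lemma 8, the pair is fixed.

A sheltered vertex $v$ shares a hub $u$ with a hole $x$ whose pair is not fixed. By Lemma 5(b), $v$ lies in no claw. By (R0), a ring through $v$ would contain $u$ and $x$, which we have just excluded. ∎

### 3.3 Escaping from pentagons

Suppose the active vertex lies on a pentagon $C$, and let $zw$ be an edge with $z\in C$ and $w\notin C$. To *exit along $zw$* is to rotate $C$ so that $z$ is the single and then shift $z$ to $w$. This leaves behind the pair opposite $z$ on $C$.

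**Lemma 10.** *If $t$ has no sheltered state, there are $\Delta-1$ good $t$-states with distinct active vertices, of one of the following types.*

*(I) They are $\varphi_0$ and the shifts of $t$ to $\Delta-2$ of its partners.*

*(II) They arise from one $t$-state by exits from a pentagon at the two vertices of its pair.*

*Proof.* If $Z_t=\emptyset$, all states are good and (I) holds. Assume $Z_t\neq\emptyset$. Since no state is sheltered, (R0) gives:

> $(*)$ If the active vertex $v$ has a common neighbour $u$ with $x$, where $xy\subseteq Z_t$ is a pair, then there is a pentagon $vuxyu'$.

**Claim.** *After an exit, the active vertex is not at distance two from the pair left behind.*

Let $C=z_0z_1z_2z_3z_4$ have colour $c$. Exit along $z_0w$, where $w$ had colour $d\ne c$, and call the resulting state $\sigma$. Suppose the claim fails. By $(*)$, $\sigma$ has a pentagon $C'=w\,p\,z_2z_3\,q$, say of colour $c'$. We have $c'\ne d$, because $p\ne z_0$ is adjacent to $w$. We also have $c'\ne c$, since otherwise $p=z_1$ and $q=z_4$, and $w$ violates (R2) for $C$.

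From $\sigma$, exit $C'$ along $z_3z_4$, leaving the pair $wp$. This does not change the set of vertices coloured $d$. By $(*)$ there is a pentagon $z_4z_0w\,p\,r$, of colour $d$. Hence $d\in L(z_4)\cap L(p)$, and $z_0,r$ are the only vertices of colour $d$ in $\sigma$ adjacent to $z_4$ or $p$. This pentagon is induced, so $p$ is not adjacent to $z_4$. By (R2), $p$ is not adjacent to $z_1$ either.

Symmetrically, $d\in L(z_1)\cap L(q)$, and $q$ is adjacent to neither $z_1$ nor $z_4$. The only vertices of colour $d$ adjacent to $z_1$ or $q$ are $z_0$ and one further vertex $r'$.

Now modify $\sigma$ by uncolouring $r$ and $r'$ and assigning
$$z_1,z_4,p,q\mapsto d,\qquad z_0,z_2\mapsto c,\qquad w,z_3\mapsto c'.$$
The preceding facts, and the properties of the rings $C$ and $C'$, show that this is a colouring. We filled three holes and created at most two. This contradiction proves the claim.

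In particular, no vertex outside $C$ is adjacent to two consecutive vertices of $C$: a vertex $w$ adjacent to $z_0$ and $z_1$ would contradict the claim.

Consider sequences of $t$-states $\sigma_0,\dots,\sigma_n$ with the following properties:

- the active vertex of $\sigma_i$ lies on a pentagon $C_i$ with pair $P_i$;
- $\sigma_{i+1}$ arises by an exit from $C_i$, leaving a pair $Q_i\subseteq C_i$;
- $P_0,\dots,P_n$ are distinct pairs of $\sigma_0$.

Choose a longest such sequence, and write $P_n=z\bar z$. By (H1) there are $2(\Delta-2)\ge\Delta-1$ exits from $C_n$ at $z$ and $\bar z$, and they lead to distinct vertices. It remains to show that they all give good states.

Suppose the exit along $zw$ puts $w$ on a pentagon $w\,p\,x\,y\,q$. By maximality and the claim, $xy=Q_i$ for some $i<n$. Return to $\sigma_i$. There $P_n$ is a pair outside $C_i$, so $\operatorname{dist}(P_n,C_i)\ge3$. Hence $p,q\notin C_i$, and we may exit $C_i$ along $xp$ or along $yq$. Neither exit changes a neighbour of $P_n$.

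After the first exit, $(*)$ gives a pentagon $p\,w\,z\,\bar z\,\bar w$, where $\bar w$ is the unique neighbour of $\bar z$ with the colour of $w$. The second exit shows in the same way that $q$ is adjacent to $w$ and to this same vertex $\bar w$. So $q$ violates (R2) for the first pentagon. ∎

### 3.4 Selections

For every token with a sheltered state, fix one such state. For every other token $t$, let $A_t$ be the set of $\Delta-1$ active vertices from Lemma 10, each with its state. We say that these vertices *belong to* $t$.

A *selection* is a set of such vertices containing at most one from each $A_t$. It extends to a combination of good states, so Lemmas 5 and 7 apply to it. By Lemma 9, claws and rings involve only selected vertices and fixed pairs, and these are the only holes we need to count.

Whether a selection is a claw, or is the set of singles of a ring, depends only on common neighbours in $G$. It does not depend on how the selection is extended.

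When $\Delta=3$, one kind of claw will be tolerated and removed at the end. Suppose three tokens, numbered $1,2,3$, have $A_1=\{v_1,w_1\}$, $A_2=\{v_2,w_2\}$ and $v_3\in A_3$, and that $G$ contains the cycles
$$v_3\,u_2\,v_1\,u_3\,v_2\,u_1\qquad\text{and}\qquad v_3\,u_2\,w_2\,u_4\,w_1\,u_1. \tag{1}$$
These are hexagons for the selections $\{v_1,v_2,v_3\}$ and $\{w_1,w_2,v_3\}$, and $u_3\ne u_4$ by (R2). The selection $\{w_1,v_2,v_3\}$ is a claw with centre $u_1$. Call it *removable* if $u_3,u_4,v_3$ have no common neighbour. For $\Delta\ge4$, no claw is called removable.

Each $u_i$ in (1) is adjacent to two different sets $Y_t$, so it lies in none of them. By Lemma 10, the third neighbour of each of the other five vertices is therefore determined:

> (2) For a token of type (I), it is the other vertex of $A_t$. For a token of type (II), it lies in $Z_t$ and is coloured in both chosen states.

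**Lemma 11.** *If a combination of the chosen states has no ring and all its claws are removable, then some optimal colouring has no claw and no ring.*

*Proof.* We may assume $\Delta=3$. Distinct claws then involve disjoint sets of tokens, by Lemma 5(b). For each claw, let $X$ be the union of its two cycles (1). Either cycle can be made a hexagon without moving other tokens. By (R1), every single outside the claw has distance at least three from $X$. By (R1) and rotation, the sets $X$ of different claws also have distance at least three.

For each claw, change the colour of $u_1$, then shift $w_1$ to $u_4$ and $v_2$ to $u_3$. These changes are independent, and the result is optimal. The singles in $X$ are now $u_3,u_4,v_3$.

By (2), none of $u_1,u_2,v_1,w_1,v_2,w_2$ is now a hub. So each of these three singles is adjacent to at most one hub and lies on no ring. A claw containing one of them would have to be $\{u_3,u_4,v_3\}$, which is excluded by removability. Thus all claws have been destroyed, and no claw or ring has been created. ∎

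### 3.5 Choosing all positions at once

An *obstruction* is a selection that is a non-removable claw or the set of singles of a ring. By Lemmas 6 and 11, it suffices to select one vertex from every $A_t$ without including an obstruction.

Suppose this is impossible. Take a minimal set $U$ of tokens for which it is impossible, and put $A=\bigcup_{t\in U}A_t$. From now on, all selections lie in $A$. Minimality gives:

> $(\dagger)$ Every nonempty selection $D$ meets an obstruction $O$ such that $D\cup O$ is a selection.

To see this, extend $D$ by an obstruction-free selection for the remaining tokens of $U$.

A *contact* of $v\in A_t$ is a neighbour of $v$ that is also adjacent to a fixed pair or to $A\setminus A_t$. A contact is a hub in some combination with $v$ active, so it is a non-partner of $v$ in the state of $v$. Hence $v$ has at most two contacts.

**Step 1.** *Let $O$ be the set of singles of a ring $C$, and let $w\in A\setminus O$ be adjacent to a coloured vertex $u$ of $C$. Then $C$ is a hexagon, and $w$ belongs to the token of the vertex opposite $u$.*

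By (R1), the coloured vertices of $C$ are adjacent to no fixed pair outside $C$, and to no vertex of $A$ belonging to a token not represented in $O$. So $w$ belongs to the token of some $v\in O$. Put $D=(O\setminus\{v\})\cup\{w\}$.

First suppose that $w$ is adjacent to a coloured vertex of $C$ that is not adjacent to $v$. Under $D$, that vertex is the centre of a claw. By Lemma 5(b), its two neighbours on $C$ are singles with no other hub. Hence the next hole of $C$ in each direction was $v$. So $C$ is a hexagon, with the centre opposite $v$. Since $w$ has no other hub either, the centre is $u$, as required.

Otherwise, by (R2), $w$ is adjacent to exactly one coloured vertex of $C$, namely a neighbour $u$ of $v$. Let $u^*$ be the other neighbour of $v$ on $C$. Under any selection containing $D$, the vertex $u^*$ is adjacent to one hole, and every other coloured vertex of $C$ to exactly two.

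Each vertex of $D$ is adjacent to one of these hubs, so it lies in no claw, by Lemma 5(b). A ring through a vertex of $D$ must follow $C$: at singles by (R0), and at the pair by (H1). It would reach $u^*$ and be unable to continue. This contradicts $(\dagger)$.

**Step 2.** *Let $\{a_1,a_2,a_3\}$ be a claw with centre $u$, and let $u'\ne u$ be a contact of $a_1$. Then $u'$ is adjacent to no fixed pair and no vertex of a fourth token. If $u'$ is adjacent to a vertex $a_2'$ belonging to the token of $a_2$, then $a_2'\ne a_2$ and $\{a_1,a_2',a_3\}$ forms a hexagon. The same holds with $2$ and $3$ exchanged.*

The first assertion and $a_2'\ne a_2$ follow from Lemma 5(b), as does the fact that $u'$ is not adjacent to $a_3$. Also, $u$ is not adjacent to $a_2'$, to a fixed pair, or to a vertex of a fourth token. Otherwise $a_1$ could lie in a claw while having the second hub $u'$.

Under any selection containing $D=\{a_1,a_2',a_3\}$, each of $u,u'$ is therefore adjacent to exactly two holes. So no claw meets $D$, and by $(\dagger)$ some ring does. This ring contains the path $a_2'u'a_1ua_3$ and a second contact of $a_3$. By the first assertion applied to $a_3$, its next hole is $a_2'$. So it is a hexagon.

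**Step 3: counting.** Form the bipartite graph joining each vertex of $A$ to its contacts. Every obstruction lies in one component. By $(\dagger)$, every vertex of $A$ lies in an obstruction. By Step 2, every vertex with two contacts lies on a ring.

Let $K$ be the set of vertices of $A$ in a component. We will find an integer $c_K$ such that
$$|K|\le(\Delta-1)c_K,\quad\text{and every obstruction in $K$ has more than $c_K$ vertices.} \tag{3}$$

*Case 1: $K$ contains no ring obstruction.* Every vertex of $K$ has one contact, and this contact is common to all of them. So $|K|\le\Delta$, and $c_K=2$ works.

*Case 2: $K$ contains the singles $O$ of a ring whose coloured vertices have no neighbour in $A\setminus O$.* Then $K=O$, and $O$ is the only obstruction in $K$. Since $|O|\ge2$, the value $c_K=|O|-1$ works.

*Case 3: neither of the above holds.* By Step 1, $K$ contains the singles $v_1,v_2,v_3$ of a hexagon. Number their tokens $1,2,3$, and let $u_i$ be opposite $v_i$. Let $W_i$ be the set of neighbours of $u_i$ in $A\setminus\{v_1,v_2,v_3\}$. By Step 1, $W_i\subseteq A_i$.

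For $w_1\in W_1$, the set $\{w_1,v_2,v_3\}$ is a claw with centre $u_1$. Suppose $w_1$ has a second contact $u_4$. By Step 2 and symmetry, some $\{w_1,w_2,v_3\}$ with $w_2\in A_2\setminus\{v_2\}$ forms a hexagon. The contacts of $v_3$ are $u_1$ and $u_2$, so $w_2\in W_2$. Any further neighbour of $u_4$ in $A$ belongs to token $3$ by Step 1, and then lies in $W_3$ by Step 2. Consequently
$$K=\{v_1,v_2,v_3\}\cup W_1\cup W_2\cup W_3 .$$
Every contact in the component lies on a hexagon, so by (R1) none is adjacent to a fixed pair. Thus every obstruction in $K$ has three vertices. We take $c_K=2$ and bound $|K|$.

If at most one $W_i$ is nonempty, then $|K|\le\Delta+1\le2(\Delta-1)$.

Suppose instead that $w_1\in W_1$ and $w_2\in W_2$. Apply Step 2 to the claw $\{w_1,v_2,v_3\}$ and the contact $u_2$ of $v_3$. It shows that $\{w_1,w_2,v_3\}$ forms a hexagon. Two different vertices of $W_1$ would therefore both be adjacent to $u_1$ and to the second contact of $w_2$, contradicting (R2). By symmetry, $|W_i|\le1$ for all $i$. So $|K|\le6$, which proves (3) when $\Delta\ge4$.

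If $\Delta=3$, we have the configuration (1). Apply $(\dagger)$ to the claw $\{w_1,v_2,v_3\}$. By Lemma 5(b), this claw must itself be an obstruction, so it is not removable. Hence $u_3,u_4,v_3$ have a common neighbour $w_3$, which is the third neighbour of $v_3$.

Since $w_3$ is within distance two of $v_1$, it is not in $Z_3$. By (2), token $3$ has type (I) and $A_3=\{v_3,w_3\}$. So $w_3\in W_3$. Permuting the indices shows that tokens $1$ and $2$ also have type (I), so $v_1w_1$ and $v_2w_2$ are edges.

The ten vertices now form a subdivided $K_4$ with branch vertices $u_1,\dots,u_4$, in which the midpoints of opposite edges are joined. This is the Petersen graph. As $G$ is connected and subcubic, it is all of $G$, the excluded case.

This proves (3) for every component. Any $n$ tokens of $U$ have $(\Delta-1)n$ vertices in $A$. By (3), the components containing these vertices satisfy $\sum c_K\ge n$. By Hall's theorem, we can select one vertex for each token of $U$, using at most $c_K$ vertices from each $K$. This selection contains no obstruction, contradicting the choice of $U$.

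We have obtained a minimum deletion set $R$ for which $G^2[R]$ is a forest. Taking identical lists and properly 2-colouring this forest gives a $(1^{\Delta-1},2,2)$-colouring. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lower bound.** Put $s=\lfloor j/2\rfloor$. The Cartesian product $K_{s+1}\,\square\,K_{\Delta+1-s}$ is $\Delta$-regular. Its independent sets have at most $s+1$ vertices. Its diameter is at most two, so its 2-packings have at most one vertex. Hence
$$b(\Delta,j)\ge(s+1)(\Delta+1-s)-(s+1)(\Delta-j)=\left\lfloor(j+2)^2/4\right\rfloor .$$

For the upper bound we use a form of the Beck–Fiala argument [1].

**Lemma 12.** *Let $P_1,\dots,P_n$ be disjoint sets of size $m\ge1$. Suppose each element has at most $r$ labels, and each label occurs on at most $\Delta$ elements. Then we can choose one element from each $P_i$ so that every label occurs on at most $\Delta/m+2r$ chosen elements.*

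*Proof.* Give every element weight $1/m$. An element is *floating* if its weight lies strictly between $0$ and $1$. A label is *live* if it occurs on more than $2r$ floating elements. We change the floating weights while preserving the total weight of each $P_i$ and each live label.

Suppose $N>0$ elements are floating. At most $N/2$ sets $P_i$ contain one, since each such set contains at least two. Fewer than $N/2$ labels are live. There are thus fewer than $N$ constraints, and we can move the weights until another one reaches $0$ or $1$. Repeat until none is floating.

When a label is first not live, its total is at most $\Delta/m$. Afterwards it grows by at most $2r$. ∎

**Upper bound.** If $\Delta<6j$, then $\chi(G^2)\le\Delta^2+1\le36j^2$. Assume $\Delta\ge6j$, and put
$$m=\left\lfloor\frac{\Delta-2j}{j+1}\right\rfloor\ge\frac{\Delta-3j}{j+1}\ge\frac{\Delta}{4j}.$$

Let $\varphi$ be a minimum colouring with hole set $R_0$. Using Lemma 4, greedily choose a set $P(v)$ of $m$ partners for each hole $v$, so that the sets chosen for adjacent holes have no colour in common.

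Any set of holes can now be shifted simultaneously, each hole $v$ to any vertex of $P(v)$. The sets $P(v)$ are pairwise disjoint, since shifting two holes to the same vertex would reduce the number of holes.

For $w\in P(v)$, let $B(w)$ be the set of neighbours of $w$ that are not its partners after the single shift of $v$ to $w$. Then $|B(w)|\le2j$. Apply Lemma 12 with the vertices of $B(w)$ as the labels of $w$. We obtain vertices $w_v\in P(v)$ such that every vertex of $G$ lies in at most $8j$ of the sets $B(w_v)$.

The set $R=\{w_v:v\in R_0\}$ is a minimum deletion set. We show that $G^2[R]$ is sparse. Write $E_v=\{v,w_v\}$, and divide the edges $w_vw_t$ of $G^2[R]$ into three types.

*Type 1: some edge of $G$ joins $E_v$ to $E_t$.* Apply Lemma 4 after shifting no holes, only $v$, all holes except $v$, and all holes. These four applications show that each of $v,w_v$ has at most $j$ neighbours in each of $R_0\setminus\{v\}$ and $R\setminus\{w_v\}$. So each vertex meets at most $4j$ edges of this type.

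*Type 2: $B(w_v)\cap B(w_t)\ne\emptyset$.* Each vertex meets at most $2j(8j-1)$ edges of this type.

*Type 3: all other edges.* Here $w_v$ and $w_t$ have a common neighbour that lies outside one of the two sets, say outside $B(w_v)$. Direct the edge towards $w_t$. We claim that every indegree is at most $j(4j+1)$.

Suppose the indegree of $w_t$ is larger. Each $E_v$ is adjacent to at most $4j$ other such sets. So there is a set $I$ of $j+1$ indices $v$ such that each $w_v$ is directed towards $w_t$ and the sets $E_v$, for $v\in I\cup\{t\}$, are pairwise nonadjacent.

For $v\in I$, let $u_v\notin B(w_v)$ be a common neighbour of $w_v$ and $w_t$. By nonadjacency, $u_v$ lies in none of these sets $E$. Shift $t$ to $w_t$ and, simultaneously for all $v\in I$, shift $v$ to $w_v$ and then to $u_v$. Each operation is valid on its own, and the sets of newly coloured vertices are pairwise nonadjacent. The result is therefore a colouring.

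By minimality, the $u_v$ are distinct and this colouring is minimum. But its hole $w_t$ has $j+1$ holes as neighbours, contradicting Lemma 4. This proves the claim.

Every subgraph of $G^2[R]$ consequently has average degree at most
$$4j+2j(8j-1)+2j(4j+1)=24j^2+4j.$$
Greedy colouring gives $\chi(G^2[R])\le24j^2+4j+1\le36j^2$. ∎

## 5. Proof of Theorem 3

The next lemma holds in every degree. Hall's theorem was also used for claw-free subcubic graphs in [10].

**Lemma 13.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge3$. There are a 2-packing $X_2$ and a 3-packing $X_3$ whose union meets every copy of $K_\Delta$.*

*Proof.* We may assume that $G$ is connected and is not $K_{\Delta+1}$. Two intersecting $\Delta$-cliques then induce $K_{\Delta+1}$ minus an edge, and they meet no other $\Delta$-clique. So the $\Delta$-cliques form disjoint *clusters*, each consisting of one clique or two intersecting cliques. Every vertex of a cluster has at most one neighbour outside it.

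If a cluster has a vertex that lies in all its $\Delta$-cliques and has no outside neighbour, put one such vertex in $X_2$. Call the remaining clusters *open*. Each open cluster is a single clique with exactly $\Delta$ outgoing edges.

Regard each cluster, and each vertex in no cluster, as a *node*. Every node has at most $\Delta$ outgoing edges. By Hall's theorem, we can assign distinct adjacent nodes $f(Q)$ to the open clusters $Q$. Choose $v_Q\in Q$ with a neighbour in $f(Q)$.

Let $\mathcal N$ be the family of open clusters $Q$ for which $f(Q)$ is a cluster. Let $\mathcal W$ be a maximal subfamily of $\mathcal N$ whose members are pairwise nonadjacent. For each open cluster $Q$:

- if $Q\notin\mathcal N$, put $v_Q$ in $X_2$;
- if $Q\in\mathcal N\setminus\mathcal W$, put in $X_2$ a vertex of $Q$ adjacent to a member of $\mathcal W$;
- if $Q\in\mathcal W$, put $v_Q$ in $X_3$.

The closed neighbourhood of a vertex of $X_2$ lies in its own cluster, apart from at most one vertex. That vertex is either its assigned node $f(Q)$ or a vertex in a member of $\mathcal W$. These closed neighbourhoods are pairwise disjoint, so $X_2$ is a 2-packing.

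Suppose a path of length at most three joins $v_Q$ to $v_{Q'}$ for distinct $Q,Q'\in\mathcal W$. It has an internal vertex outside $Q\cup Q'$. By symmetry, we may assume that its first edge enters $f(Q)$, which is not $Q'$. Since cluster vertices have at most one outside neighbour, its second edge lies inside $f(Q)$. Its third edge then joins $f(Q)$ to $v_{Q'}$, giving $f(Q')=f(Q)$, a contradiction. So $X_3$ is a 3-packing. ∎

**Sufficiency.** The graph $G-X_2-X_3$ is $K_\Delta$-free. It is $(\Delta-1)$-colourable by $\mathrm{BK}(\Delta)$, or by Brooks' theorem if its maximum degree is below $\Delta$. This gives a $(1^{\Delta-1},2,3)$-colouring, which is also a $(1^{\Delta-1},2,2)$-colouring. The sequences $(1^\Delta,s)$ work by Brooks' theorem, using the last class once in each $K_{\Delta+1}$ component.

**Necessity.** Any other sequence of length $\Delta+1$ is termwise at least one of
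$$(1^{\Delta-2},2,2,2),\qquad(1^{\Delta-1},3,3),\qquad(1^{\Delta-1},2,4).$$
The first fails because $b(\Delta,2)\ge4$.

For the others, *inflate* a $\Delta$-regular graph: replace each vertex by a $\Delta$-clique, with one original edge at each new vertex. Each of these cliques has a vertex outside the $\Delta-1$ independent sets.

The inflation of $K_{\Delta+1}$ has diameter three and more than two such cliques. So it is not $(1^{\Delta-1},3,3)$-colourable.

The inflation of $K_{\Delta,\Delta}$ has diameter four, so a 4-packing meets at most one of its $2\Delta$ cliques. A 2-packing meeting all the others would give disjoint closed neighbourhoods of total size $(2\Delta-1)(\Delta+1)$. This exceeds the number of vertices, $2\Delta^2$. So this graph is not $(1^{\Delta-1},2,4)$-colourable. ∎

These examples work for every $\Delta\ge3$ and give two further sharpness statements. Counting closed neighbourhoods shows that no inflation is $(1^{\Delta-1},2)$-colourable, so both 2-packings in Theorem 1 are needed for infinitely many connected graphs. The inflation of $K_{\Delta+1}$ shows that Theorem 2 has no analogue for 3-packings with a bound independent of $\Delta$.
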